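\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\hmu}{{\hat\mu}}

\title{Closed characteristics of non-positive mean index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma\subset\RR^{2n}$ be a smooth star-shaped hypersurface with a closed
characteristic of non-positive mean index and non-zero rational local homology.
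We prove that the number of simple closed characteristics on $\Sigma$ grows at
least linearly with the period. Nothing is assumed about the other orbits. It
follows that the zero mean index conjecture holds for all homologically visible
orbits, and so for all non-degenerate hypersurfaces.
\end{abstract}

\section{Introduction}

Let $\Sigma\subset\CC^n$ be a smooth compact hypersurface which is strictly
star-shaped about the origin. Write $\Sigma=h^{-1}(1)$, where $h$ is positively
homogeneous of degree two. A closed characteristic, or orbit, is a periodic
solution $y$ of $\dot z=i\nabla h(z)$ on $\Sigma$, taken up to time shift and
together with a period $T(y)$. It is simple if this period is minimal. Write
$\hmu(y)$ for its mean index and $\kappa(y)=\hmu(y)/T(y)$ for its mean
frequency. Let $N(t)$ be the number of simple orbits of period at most $t$, and
choose $c>0$ so that $\Sigma$ lies in the cylinder $\pi|z_1|^2\leq c$. We prove
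that if an orbit $x$ is visible, meaning that its rational local homology is
non-zero, then
\[
\kappa(x)<\frac 2c\quad\Longrightarrow\quad
\liminf_{t\to\infty}\frac{N(t)}t>0 .
\]
Every non-degenerate simple orbit is visible, and the constant $2$ is optimal.
The full statement is theorem \ref{th:main}.

Orbits of mean index zero are an old obstacle in the study of closed
characteristics. All iterates of such an orbit have bounded index, so the Morse
type numbers can be infinite even when there are only finitely many simple
orbits. The resonance identities of Viterbo \cite{Vi} and of Liu, Long and Wang
\cite{LLW} do not involve these orbits. The multiplicity theorems in
\cite{DLLW} and \cite{AM} exclude them by hypothesis. The zero mean index
conjecture says that a star-shaped hypersurface with finitely many simple
orbits has none of mean index zero. See \cite[\S 1]{LLX}, where symmetric
hypersurfaces in $\RR^4$ are treated.

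The closest earlier result is due to \c Cineli, Ginzburg and G\"urel
\cite[Theorem B]{CGG2}. They show that if all orbits are non-degenerate and one
has negative mean index, then there are infinitely many simple orbits. Our
theorem covers mean index zero and a range of positive values. It allows all
orbits, including $x$, to be degenerate, and it gives a growth rate. For closed
geodesics, Bangert and Klingenberg \cite{BK} obtained infinitely many orbits
from a visible one of mean index zero which is not a minimum in its homotopy
class.

We do not prove the conjecture in full. An orbit all of whose iterates are
invisible escapes our method. Such an orbit is necessarily degenerate. We also
do not settle Ekeland's conjecture that there are always $n$ simple orbits,
though corollary \ref{cor:multiplicity} gives a case of it.

The proof uses a filtered space with an action of the circle group $\TT$, whose
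critical orbits are the closed characteristics. Two facts about it are set
against each other. The first is that the ordinary homology at level $t$ dies
at level $t+c$. The second is that for a large prime $p$, the iterate $x^p$
creates an infinite $u$-tower in Borel homology with $\FF_p$ coefficients. No
other orbit can create a tower in an interval of levels around $pT(x)$ whose
length is proportional to $p$, apart from those at the level $pT(x)$ itself.

By the first fact, the bottom of a tower rises by at least two degrees whenever
the level rises by $c$. If $\kappa(x)<2/c$, it therefore moves away from the
line of slope $\kappa(x)$ in the plane of levels and degrees. It can cross a
line through the origin only if there is an orbit close to that line. So the
mean frequencies of the orbits of period $O(p)$ are $O(1/p)$-dense in an
interval. Mean frequency is unchanged by iteration, so this yields a number of
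distinct simple orbits proportional to $p$.

Both facts have a history. The first is a finite dimensional form of the
uniform vanishing of symplectic homology \cite{GS}. Its combination with Smith
theory goes back to Shelukhin \cite{Sh} and, for Reeb flows, to \cite{CGG1}.
Prime iterates in equivariant Morse theory were used by Hingston \cite{Hi}, and
our computation of the tower uses a theorem of B\"okstedt and Ottosen
\cite{BO}. Mean frequencies appear in the work of Ekeland and Hofer \cite{EH}
and of Hingston and Rademacher \cite{HR}. The new step is to follow the degree
of a tower, where the Smith inequality only counts towers.

In section \ref{sec:reduction} we reduce the action functional to finite
dimensions, and in section \ref{sec:vanishing} we prove the vanishing theorem.
Sections \ref{sec:local} and \ref{sec:iterate} treat the local homology of an
orbit and of its $p$-fold iterate. In section \ref{sec:gap} we study Borel
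homology along a line which stays away from all orbits. In section
\ref{sec:compare} we compare two such lines and deduce the main theorem. The
appendix extends it to non-degenerate Reeb flows on boundaries of Liouville
domains with vanishing symplectic homology.

{\em Notation}: We put $\TT=\RR/\ZZ$. Homology is singular homology with
coefficients in a field. For a $\TT$-pair we write $H_*^\TT$ for the homology
of the Borel construction. The generator $u\in H^2(B\TT)$ acts on it by cap
product and lowers the degree by two. A number $t>0$ is regular if it is not
the period of an orbit.

\section{The reduced action functional}
\label{sec:reduction}

Fix an integer $m\geq2$. We call $K:\TT\times\CC^n\to\RR$ \emph{admissible} if
on each of the intervals $[0,\frac12)$ and $[\frac12,1)$ it is a $C^1$ function
of $z$ alone, positively homogeneous of degree two, whose gradient has
Lipschitz constant at most $2\pi m$. A family of such functions is continuous
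if the gradients vary continuously in the uniform norm on the unit sphere.

Put $D=-i\,d/d\theta$. The action of a loop
$z=\sum_k \hat z_ke^{2\pi ik\theta}$ of class $W^{1,2}$ is
\[
\mathcal A_K(z)=\frac12\langle Dz,z\rangle_{L^2}-\int_\TT K(\theta,z)\,d\theta
=\pi\sum_k k|\hat z_k|^2-\int_\TT K(\theta,z)\,d\theta .
\]
Its critical points are the $1$-periodic solutions of $\dot z=i\nabla K$. Let
$E=E_m$ be the space of loops with Fourier modes $|k|\leq m$, with the $L^2$
norm. Let $P$ and $P^\perp$ be the projections onto $E$ and $E^\perp$, and put
$\nu=\frac12\dim_\RR E$.

We recall the saddle point reduction of Amann and Zehnder \cite{AZ}. On
$E^\perp$ the operator $D^{-1}$ has norm $1/(2\pi(m+1))$. So for $v\in E$ the
map
\[
\zeta\mapsto D^{-1}P^\perp\nabla K(v+\zeta)
\]
is a contraction of $E^\perp$. Let $\zeta(v)$ be its fixed point, and put
\[
z(v)=v+\zeta(v),\qquad f_K(v)=\mathcal A_K(z(v)).
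\]
The map $v\mapsto z(v)\in W^{1,2}$ is Lipschitz and positively homogeneous, and
it depends continuously on $K$. The derivative of $\mathcal A_K$ along
$E^\perp$ vanishes at $z(v)$. Hence $f_K$ is a $C^1$ function, positively
homogeneous of degree two, with gradient $Dv-P\nabla K(z(v))$. Its critical
points correspond to the $1$-periodic solutions.

The functional $\mathcal A_K$ is convex in the modes $k>m$ and concave in the
modes $k<-m$. So $f_K(v)$ is a min-max value over these modes, and $K\leq K'$
implies $f_K\geq f_{K'}$. Define
\[
F_d(K)=H_{d+\nu}(E,\{f_K<0\}).
\]
For $K\leq K'$ the inclusion induces a map $F_*(K)\to F_*(K')$. We call $K$
\emph{regular} if zero is its only $1$-periodic solution.

\begin{lemma}
\label{le:homotopy}
Let $K_s\leq K'_s$, $0\leq s\leq1$, be continuous families of regular
admissible functions. Up to isomorphism, the map $F_*(K_s)\to F_*(K'_s)$ does
not depend on $s$.
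\end{lemma}

\begin{proof}
Let $f_s$ and $f_s'$ be the restrictions of the reduced functions to the unit
sphere of $E$. By Euler's identity, $0$ is a regular value of each of them. By
compactness there is an $\epsilon>0$ such that none of them has a critical
value in $[-2\epsilon,2\epsilon]$. For $s$ close to $s_0$ we have
\[
\{f_s<-\tfrac32\epsilon\}\subset\{f_{s_0}<-\epsilon\}\subset
\{f_s<0\}\subset\{f_{s_0}<\epsilon\}.
\]
Both composites of two consecutive inclusions are homotopy equivalences, so the
middle inclusion is a homology isomorphism. The same holds for $f'$. Thus, for
all $s$ near $s_0$, our map is identified with the one induced by
$\{f_{s_0}<-\epsilon\}\subset\{f'_{s_0}<-\epsilon\}$.
\end{proof}

The next lemma is a form of Givental's join formula \cite{Gi}.

\begin{lemma}
\label{le:kunneth}
Let $K$ and $K'$ be admissible on $\CC^n$ and $\CC^{n'}$. There is an
isomorphism $F_*(K\oplus K')\cong F_*(K)\otimes F_*(K')$, natural with respect
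to increasing $K$ or $K'$.
\end{lemma}

\begin{proof}
The reduced function of $K\oplus K'$ is $f(v)+g(v')$, where $f=f_K$ and
$g=f_{K'}$. By the K\"unneth theorem, it suffices to show that
\[
\{f+g<0\}\subset\{f<0\}\cup\{g<0\}
\]
is a homology isomorphism of subsets of $E\times E'$. Cover both spaces by
their intersections with the open sets $\{f<0\}$ and $\{g<0\}$. Where both
functions are negative, the two spaces agree. Where $f<0$, both deform onto
$\{v\mid f(v)<0\}\times0$ by shrinking $v'$, since $g$ is homogeneous. The part
where $g<0$ is treated in the same way. Now use the Mayer--Vietoris sequence.
\end{proof}

\section{A vanishing theorem}
\label{sec:vanishing}

Let $L$ be a Lipschitz constant for $\nabla h$, and put $\ell=\pi m/L$. For
$0\leq t\leq\ell$ both $th$ and $2th$ are admissible. Write $f_t=f_{th}$. This
function is invariant under rotation of loops, so for $t>0$ we can define
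\[
F_d(t)=H_{d+\nu}(E,\{f_t<0\}),\qquad
F^\TT_d(t)=H^\TT_{d+\nu}(E,\{f_t<0\}).
\]

\begin{theorem}
\label{th:vanishing}
Let $a,b<\ell$ be regular numbers with $b\geq a+c$. Then $F_*(a)\to F_*(b)$ is
zero, for any coefficient field.
\end{theorem}

\begin{proof}
For autonomous functions $k$ and $k'$, let $k\#k'$ be equal to $2k$ on
$[0,\frac12)$ and to $2k'$ on $[\frac12,1)$. Its time one map is the composite
of those of $k$ and $k'$. Consider the families
\[
(1-s)\,ah+s\,(ah\#0)\ \leq\ (1-s)\,bh+s\,(ah\#(b-a)h).
\]
Their time one maps are the time $a$ and time $b$ maps of $h$, so they are
regular. By lemma \ref{le:homotopy} we may replace our map by
$F_*(ah\#0)\to F_*(ah\#(b-a)h)$. Put $q=\pi|z_1|^2$. The choice of $c$ means
that $0\leq q\leq ch$, so the last map factors through
\[
\iota:F_*(ah\#0)\to F_*(ah\#q).
\]
We show that $\iota=0$ by adding a variable.

On $\CC^{n+1}$ put $k=ah+g$, where $g=|z_{n+1}|^2$. For a unit vector
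$e\in\CC^{n+1}$ put $q_e(z)=\pi|\langle z,e\rangle_\CC|^2$. The time one map of
$q_e$ is the identity, and that of $g$ is the rotation by the angle $2$. So
$k\#0$ and $k\#q_e$ are regular. By lemma \ref{le:homotopy}, the map
\[
\iota_e:F_*(k\#0)\to F_*(k\#q_e)
\]
is independent of $e$ up to isomorphism.

We compute it for two values of $e$, using lemma \ref{le:kunneth}. On $\CC$,
the functions $g\#0$ and $g\#\pi g$ are linearly homotopic, through regular
functions, to $g$ and $(1+\pi)g$. The reduced functions of these are the
quadratic forms
\[
\sum_{|j|\leq m}(\pi j-1)|\hat z_j|^2\quad\text{and}\quad
\sum_{|j|\leq m}(\pi j-1-\pi)|\hat z_j|^2 .
\]
So $F_*(g\#0)$ and $F_*(g\#\pi g)$ are one dimensional, in degrees $1$ and $3$,
and the map between them is zero. For $e=e_{n+1}$, the map $\iota_e$ is the
tensor product of an identity with this zero map. For $e=e_1$, it is the tensor
product of $\iota$ with the identity of $F_*(g\#0)$. Hence $\iota=0$.
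\end{proof}

\section{Local homology of closed characteristics}
\label{sec:local}

Let $S$ be the unit sphere of $E$, and put $Y_t=\{v\in S\mid f_t(v)<0\}$. On
$S$ we have $\partial_tf_t(v)=-\int h(z(v))<0$. So the equation
$f_{\tau(v)}(v)=0$ defines a proper, $\TT$-invariant $C^1$ function
\[
\tau:\{v\in S\mid f_\ell(v)<0<f_0(v)\}\to(0,\ell),
\]
and on its domain $Y_t$ is given by $\tau<t$. By Euler's identity, a point of
level $t$ is critical for $\tau$ exactly when it is critical for $f_t$ on $E$.
Thus the orbits $y$ with $T(y)<\ell$ correspond to the critical $\TT$-orbits
$O_y$ of $\tau$. The critical value is $T(y)$. The isotropy group is cyclic,
of order the multiplicity of $y$.

Near $O_y$ the loops $z(v)$ avoid the origin of $\CC^n$. So $\tau$ is smooth
there, by the implicit function theorem in $W^{1,2}$. Let $i(y)$ be the
Maslov-type index of the linearized flow of $h$ along $y$, as a path in
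$\mathrm{Sp}(2n)$, and let $M_y$ be the end point of this path. The mean index
is $\hmu(y)=\lim i(y^k)/k$. We use two standard facts
\cite[Chapters 6 and 10]{Lo}:
\begin{itemize}
\item The Hessian of $f_{T(y)}$ at a point of $O_y$ has index $\nu+i(y)$ and
nullity $\dim\ker(M_y-1)$.
\item One has $|i(y)-\hmu(y)|\leq n$.
\end{itemize}
The Hessian of $\tau$ is a positive multiple of the restriction of the Hessian
of $f_{T(y)}$ to the tangent space of $S$. The radial direction lies in the
kernel. So $\tau$ has the same index, and its nullity is one less.

\begin{definition}
Assume that $O_y$ is an isolated critical orbit, and put $t=T(y)$. The local
homology groups of $y$ are
\[
C_d(y)=H_{d+\nu-1}(Y_t\cup O_y,Y_t),\qquad
C^\TT_d(y)=H^\TT_{d+\nu-1}(Y_t\cup O_y,Y_t).
\]
We call $y$ \emph{visible} if $C_*(y;\QQ)\neq0$.
\end{definition}

These groups do not depend on $m$. Indeed, by the Morse lemma with parameters,
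passing from $m$ to $m+1$ adds to $\tau$ a fiberwise non-degenerate quadratic
form whose negative bundle is oriented of rank $2n$. It also adds $2n$ to
$\nu$. The groups are the finite dimensional counterparts of local symplectic
homology, but we will not need this comparison.

\begin{example}
\label{ex:nondegenerate}
Let $y$ be simple and non-degenerate, so that $\dim\ker(M_y-1)=2$. Then $O_y$
is a non-degenerate critical circle with free action. Its negative bundle is
trivial, so $C_*(y)$ is a shifted copy of $H_*(S^1)$ and $y$ is visible.
\end{example}

From now on, until theorem \ref{th:main}, we assume that $N(t)$ is finite for
every $t$. Then $\tau$ has finitely many critical orbits. Let $a<t<b<\ell$,
and suppose that $t$ is the only period in $[a,b]$. The equivariant deformation
lemma and excision \cite[Chapter I]{Ch} express the homology of $(Y_b,Y_a)$ as
the direct sum of the local groups at level $t$. So the triple
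$(E,\{f_b<0\},\{f_a<0\})$ gives an exact sequence
\begin{equation}
\label{eq:les}
\dots\to F_d(a)\to F_d(b)\to\bigoplus_{T(y)=t}C_d(y)\to F_{d-1}(a)\to\cdots
\end{equation}
There is a corresponding $u$-linear sequence for $F^\TT$ and $C^\TT$. The same
decomposition with integer coefficients shows that the integral local homology
is finitely generated.

\begin{lemma}
\label{le:support}
Put $B=3n$ and use coefficients in $\FF_p$.
\begin{enumerate}
\item $C_d(y)=0$ if $|d-\hmu(y)|>B$.
\item $C^\TT_d(y)=0$ if $d<\hmu(y)-B$.
\item If $p$ does not divide the multiplicity of $y$, then also
$C^\TT_d(y)=0$ if $d>\hmu(y)+B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{GM}, the homology of $(Y_t\cup O_y,Y_t)$ lies in degrees between the
index and the index plus the nullity. So $C_d(y)=0$ unless
$i(y)+1\leq d\leq i(y)+2n$, which proves 1. Statement 2 follows from the Serre
spectral sequence of the Borel construction.

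For 3, use excision to restrict the pair to an invariant tubular neighborhood
of $O_y$. The Borel construction of this neighborhood is the classifying space
of a cyclic group of order prime to $p$. So $u$ restricts to zero on it, and
acts trivially on $C_*^\TT(y)$. By the Gysin sequence, $C_d(y)\to C_d^\TT(y)$
is then surjective.
\end{proof}

\section{The $p$-fold iterate}
\label{sec:iterate}

For a $\TT$-space $X$, write $X^{(p)}$ for $X$ with the action composed with
the $p$th power map of $\TT$. B\"okstedt and Ottosen \cite[Theorem 6.2]{BO}
prove that there is a natural isomorphism
\begin{equation}
\label{eq:twisted}
H^*_\TT(X^{(p)};\FF_p)\cong H^*(X;\FF_p)\otimes\FF_p[u].
\end{equation}
Applied to a mapping cone, this gives the same statement for pairs.

\begin{proposition}
\label{pr:tower}
Let $x$ be visible. Let $p$ be an odd prime such that no eigenvalue of $M_x$
is a primitive $p$th root of unity. Then there is a parity such that
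$C_d^\TT(x^p;\FF_p)\neq0$ for all $d\geq p\hmu(x)+B$ of that parity.
\end{proposition}

\begin{proof}
We use $E_m$ for $x$ and $E_{pm}$ for $x^p$. The iteration map
$(\mathcal Pv)(\theta)=v(p\theta)$ identifies $E_m^{(p)}$ with the fixed
subspace of $\ZZ/p\subset\TT$ in $E_{pm}$. We have
$\mathcal A_{pth}(\mathcal Pz)=p\mathcal A_{th}(z)$. By uniqueness of the fixed
point $\zeta$, the reduction commutes with $\mathcal P$. Hence
$\tau(\mathcal Pv)=p\tau(v)$.

The condition on $p$ implies that $x$ and $x^p$ have the same nullity. So along
$O_{x^p}$ the Hessian of $\tau$ is non-degenerate on the normal bundle of the
fixed sphere. The normal derivative of $\tau$ vanishes on that sphere by
symmetry. By the equivariant Morse lemma with parameters, near $O_{x^p}$ the
function $\tau$ is the sum of its restriction to the fixed sphere and a
fiberwise non-degenerate quadratic form. The group $\ZZ/p$ acts on the fibers
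of the negative bundle without non-zero fixed vectors. Since $p$ is odd, this
bundle has an invariant complex structure, and so it is oriented.

As in the shifting theorem of \cite{GM}, the Thom isomorphism now identifies
$C^\TT_*(x^p)$, up to a shift, with the Borel homology of
$(Y_{T(x)}\cup O_x,Y_{T(x)})^{(p)}$. The integral local homology of $x$ is
finitely generated of positive rank, so $C_*(x;\FF_p)\neq0$. By
(\ref{eq:twisted}), $C_d^\TT(x^p)$ is non-zero for arbitrarily large $d$.
Finally, lemma \ref{le:support} and the Gysin sequence show that
$u:C^\TT_{d+2}(x^p)\to C^\TT_d(x^p)$ is an isomorphism for $d\geq p\hmu(x)+B$.
\end{proof}

\section{Borel homology along a gap}
\label{sec:gap}

Fix a visible orbit $x$, not necessarily simple. Put $T=T(x)$ and
$\kappa=\kappa(x)$, and assume that $\kappa<2/c$. Choose $m$ with
$\pi m/L>3T$. For a large prime $p$ we work in $E_{pm}$, with coefficients in
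$\FF_p$ and with regular levels less than $3pT$. The rest of the argument uses
only the following properties.

\begin{enumerate}[(P1)]
\item There is an exact Gysin sequence, natural in $t$:
\[
\dots\to F_{d+2}(t)\to F^\TT_{d+2}(t)\xrightarrow{u}F^\TT_d(t)\to
F_{d+1}(t)\to\cdots
\]
\item The map $F_*(a)\to F_*(b)$ is zero for $b\geq a+c$ (theorem
\ref{th:vanishing}).
\item The sequence (\ref{eq:les}) and its equivariant version are exact.
\item The local groups vanish in the ranges given in lemma \ref{le:support}.
\item $C^\TT_d(x^p)\neq0$ for all $d\geq p\hmu(x)+B$ of one parity
(proposition \ref{pr:tower}).
\end{enumerate}

Choose $0<\eta\leq T/4$ so that $T$ is the only period in $[T-\eta,T+\eta]$,
and put
\[
I=[p(T-\eta),p(T+\eta)].
\]
An orbit whose multiplicity is divisible by $p$ is the $p$-fold iterate of an
orbit. So if its period lies in $I$, that period is $pT$. We take $p$ so large
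that $pT\geq8c$. The following constants do not depend on $p$:
\[
\lambda=|\kappa|+1,\qquad w=\lambda c+3,\qquad A=B+3+w+2\lambda c .
\]
Note that $A>2w$.

\begin{definition}
A number $\sigma\in[-\lambda,\lambda]$ is a \emph{gap} for $p$ if
\[
|\hmu(y)-\sigma T(y)|>A
\]
for every orbit $y$ with $pT/2\leq T(y)\leq2pT$. An integer $d$ is
\emph{$\sigma$-near} at the level $t$ if $|d-\sigma t|\leq w$.
\end{definition}

\begin{lemma}
\label{le:gap}
Let $\sigma$ be a gap, let $t\in I$ be regular and let $d$ be $\sigma$-near at
$t$.
\begin{enumerate}
\item The map $u:F^\TT_{d+2}(t)\to F_d^\TT(t)$ is an isomorphism.
\item If $t'\in I$ is regular, $t<t'\leq t+c$ and $pT\notin[t,t']$, then
$F_d^\TT(t)\to F_d^\TT(t')$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit $y$ with $|T(y)-t|\leq2c$ has its period in $[pT/2,2pT]$. Therefore
\begin{equation}
\label{eq:far}
|\hmu(y)-d|>A-w-2\lambda c=B+3 .
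\end{equation}
Choose a regular $a\in[t-2c,t-c]$. For $e=d+1$ and $e=d+2$, the map
$F_e(a)\to F_e(t)$ is surjective by (\ref{eq:far}), (P3) and (P4). It is zero
by (P2). So $F_e(t)=0$, and 1 follows from (P1).

The orbits with period in $[t,t']$ have multiplicity prime to $p$. By
(\ref{eq:far}) and (P4), their equivariant local homology vanishes in degrees
$d$ and $d+1$. So 2 follows from (P3).
\end{proof}

Fix a parity. By the lemma, powers of $u$ identify the groups $F_d^\TT(t)$ for
all $\sigma$-near $d$ of this parity. We write $V_\sigma(t)$ for the resulting
vector space. An element of it has one representative in each of these degrees.

Let $t<t'\leq t+c$ be regular levels in $I$. There are degrees of the given
parity which are $\sigma$-near at both levels, for instance those with
$|d-\sigma t|\leq1$. They all define the same \emph{transport map}
$V_\sigma(t)\to V_\sigma(t')$. It is an isomorphism if $pT\notin[t,t']$.

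\section{Comparing two gaps}
\label{sec:compare}

Put
\[
\gamma=1-\frac{\kappa c}2>0,\qquad
\delta=\min\Big(1,\frac{\gamma\eta}{8Tc}\Big).
\]
Then $\delta c\leq\gamma$, so $(\kappa+\delta)c\leq2-\gamma$. Suppose that
$\sigma'$ and $\sigma$ are gaps for $p$ with
\begin{equation}
\label{eq:twogaps}
\kappa-\delta\leq\sigma'<\kappa<\sigma\leq\kappa+\delta .
\end{equation}
We will show that this is impossible when $p$ is large.

The definition of a gap, applied to $y=x^p$, gives
\begin{equation}
\label{eq:sides}
\sigma'pT+A<p\hmu(x)<\sigma pT-A .
\end{equation}
So $(\sigma-\sigma')t>A>2w$ for $t\in I$, and every $\sigma$-near degree is
larger than every $\sigma'$-near degree. Thus a power of $u$ defines a map
\[
\rho(t):V_\sigma(t)\to V_{\sigma'}(t),
\]
which commutes with transport.

Choose $t_-<pT<t_+$ within $c/2$ of $pT$, so that $pT$ is the only period in
$[t_-,t_+]$. The set of periods is countable, so we can also arrange that all
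positive numbers in $t_\pm+c\ZZ$ are regular.

\begin{lemma}
\label{le:iso}
If $p$ is larger than a bound which is independent of $\sigma$ and $\sigma'$,
then $\rho(t_-)$ and $\rho(t_+)$ are isomorphisms for both parities.
\end{lemma}

\begin{proof}
Put $r=\lfloor p\eta/c\rfloor-1$. For $0\leq i\leq r$ let $t_i=t_++ic$ in the
case of $t_+$, and $t_i=t_--(r-i)c$ in the case of $t_-$. These levels lie in
$I$ on one side of $pT$. So transport identifies all the maps $\rho(t_i)$. We
have
\[
\sigma t_r-\sigma't_0=(\sigma-\sigma')t_0+\sigma rc\leq4\delta pT+(2-\gamma)r .
\]
Also $\gamma r\geq8\delta pT-2\gamma$, which exceeds $4\delta pT+2w$ for large
$p$. Therefore
\begin{equation}
\label{eq:race}
\sigma't_0-w+2r>\sigma t_r+w .
\end{equation}

\emph{Injectivity.} Suppose that $0\neq\xi_0\in\ker\rho(t_0)$. Its transports
$\xi_i$ are non-zero and lie in $\ker\rho(t_i)$. Represent $\xi_i$ in a
$\sigma$-near degree, and let $b_i$ be the lowest degree of a non-zero element
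$u^j\xi_i$. This does not depend on the representative, and
\[
\sigma't_i-w<b_i\leq\sigma t_i+w .
\]
We claim that $b_{i+1}\geq b_i+2$. Represent $\xi_i$ and $\xi_{i+1}$ in a
common degree, and let $u^j\xi_i$ have degree $b_i$. This element is killed by
$u$, so by (P1) it comes from $F_{b_i}(t_i)$. By (P2) it maps to zero at the
level $t_{i+1}$. Thus $u^j\xi_{i+1}=0$, which proves the claim. It follows that
$b_r\geq b_0+2r$, and this contradicts (\ref{eq:race}).

\emph{Surjectivity.} Let $\xi'_0\in V_{\sigma'}(t_0)$, with transports
$\xi'_i$. Say that $\xi'_i$ lifts to degree $e$ if one of its representatives
is $u^j\beta$, with $\beta\in F_e^\TT(t_i)$ and $j\geq0$. Clearly $\xi'_0$
lifts to a degree at least $\sigma't_0-w$.

Suppose that $\xi'_i$ lifts to degree $e$. Choose a degree $d$ of the given
parity which is $\sigma'$-near at both $t_i$ and $t_{i+1}$. Since $\xi'_i$
lifts to degree $d$, we may assume that $e\geq d$. Then the representative of
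$\xi'_i$ in degree $d$ is $u^{(e-d)/2}\beta$ for some $\beta\in F_e^\TT(t_i)$.
By (P2), the image of $\beta$ in $F_{e+1}(t_i)$ dies at the level $t_{i+1}$. So
by (P1), the image of $\beta$ in $F_e^\TT(t_{i+1})$ is divisible by $u$. Hence
$\xi'_{i+1}$ lifts to degree $e+2$.

By induction and (\ref{eq:race}), $\xi'_r$ lifts to a degree above all
$\sigma$-near degrees. So it lies in the image of $\rho(t_r)$.
\end{proof}

\begin{proposition}
\label{pr:nogap}
For every sufficiently large prime $p$, one of the intervals
$[\kappa-\delta,\kappa)$ and $(\kappa,\kappa+\delta]$ contains no gap for $p$.
\end{proposition}

\begin{proof}
Suppose that we have gaps as in (\ref{eq:twogaps}). Choose integers $d$ and
$d'$, both of the parity in (P5), with $|d-\sigma pT|\leq1$ and
$|d'-\sigma'pT|\leq1$. At both levels $t_\pm$, the degrees $d$ and $d-1$ are
$\sigma$-near, and $d'$ and $d'-1$ are $\sigma'$-near. The operator
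$u^{(d-d')/2}$ maps the exact sequence
\[
F^\TT_d(t_-)\to F^\TT_d(t_+)\to\bigoplus_{T(y)=pT}C^\TT_d(y)\to
F^\TT_{d-1}(t_-)\to F^\TT_{d-1}(t_+)
\]
to the same sequence with $d'$ in place of $d$. By lemma \ref{le:iso} it is an
isomorphism on the four outer terms. By the five lemma it is an isomorphism on
the middle term. It preserves the summands, so
$C^\TT_d(x^p)\cong C^\TT_{d'}(x^p)$.

But (\ref{eq:sides}) gives $d>p\hmu(x)+B$ and $d'<p\hmu(x)-B$. So the first of
these groups is non-zero by (P5), while the second is zero by (P4).
\end{proof}

We now drop the assumption that $N(t)$ is finite.

\begin{theorem}
\label{th:main}
Let $\Sigma\subset\CC^n$ be a smooth compact strictly star-shaped hypersurface,
contained in the cylinder $\pi|z_1|^2\leq c$. Assume that $\Sigma$ has a
visible closed characteristic $x$ with $\hmu(x)<2T(x)/c$. Then
\[
\liminf_{t\to\infty}\frac{N(t)}t>0 .
\]
If $N(t)$ is finite for all $t$, then the mean frequencies of the closed
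characteristics are dense in an interval of positive length which has
$\kappa(x)$ as an end point.
\end{theorem}

\begin{proof}
If $N(t)$ is infinite for some $t$, there is nothing to prove. Otherwise let
$p$ be a large prime, and let $J$ be the interval given by proposition
\ref{pr:nogap}. For each $\sigma\in J$ there is an orbit $y$ with
$pT/2\leq T(y)\leq2pT$ and
\[
|\kappa(y)-\sigma|\leq\frac A{T(y)}\leq\frac{2A}{pT}.
\]
Since $J$ has length $\delta$, at least $\delta pT/(4A)$ different mean
frequencies occur among these orbits. An orbit has the same mean frequency as
its underlying simple orbit, so
\[
N(2pT)\geq\frac{\delta pT}{4A}.
\]
For large $t$, Bertrand's postulate gives a prime with $t/2\leq2pT\leq t$.
Hence $N(t)\geq\delta t/(16A)$. One of the two possible intervals $J$ occurs
for infinitely many primes, and the mean frequencies are dense in it.
\end{proof}

\begin{example}
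Let $\Sigma$ be the ellipsoid $\sum\pi|z_j|^2/a_j=1$, with all ratios $a_j/a_k$
irrational for $j\neq k$. It has exactly $n$ simple orbits. They are
non-degenerate, with mean frequency $2\sum1/a_j$. We can take $c=a_1$, and for
large $a_2,\dots,a_n$ the mean frequency is arbitrarily close to $2/c$. So the
constant $2$ in the theorem cannot be increased in any dimension.
\end{example}

\begin{corollary}
\label{cor:positive}
Assume that $\Sigma$ has finitely many simple closed characteristics. If one of
them, $x$, is non-degenerate or has a visible iterate, then
\[
\hmu(x)\geq\frac{2T(x)}c>0 .
\]
In particular, the zero mean index conjecture holds whenever the simple closed
characteristics are non-degenerate.
\end{corollary}

\begin{proof}
Apply theorem \ref{th:main} to a visible iterate of $x$. In the non-degenerate
case $x$ itself is visible, by example \ref{ex:nondegenerate}.
\end{proof}

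So for star-shaped hypersurfaces, the hypothesis of non-zero mean index can be
deleted from the lower bounds on the number of orbits in
\cite[Theorem 1.2]{DLLW} and \cite[Theorem 1]{AM}. The size of the bound in the
corollary gives a further consequence.

\begin{corollary}
\label{cor:multiplicity}
Let $n\geq3$. Assume that all closed characteristics on $\Sigma$ are
non-degenerate and have period at least $c/2$. Then there are at least $n$
simple ones.
\end{corollary}

\begin{proof}
We may assume that there are finitely many. By corollary \ref{cor:positive},
all mean indices are at least $1$. Fan and Zhao \cite{FZ} prove that a
non-degenerate star-shaped hypersurface with this property has at least $n$
simple closed characteristics.
\end{proof}

\section{Appendix: Liouville domains}

Let $W$ be a Liouville domain of dimension $2n$ with $c_1(W)=0$. Use a fixed
trivialization of its canonical bundle to define the Conley--Zehnder index
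$\mu$ and the mean index $\hmu$ of closed Reeb orbits on $\partial W$. If
$SH_*(W;\QQ)=0$, then the unit already vanishes in the filtered group
$SH_*^{<c}(W;\QQ)$ for some $c$. This is the case for subcritical Weinstein
domains, for example.

\begin{theorem}
Assume that the unit vanishes in $SH_*^{<c}(W;\QQ)$ and that the Reeb flow on
$\partial W$ is non-degenerate. If a closed Reeb orbit $x$ has
$\hmu(x)<2T(x)/c$, then both conclusions of theorem \ref{th:main} hold.
\end{theorem}

\begin{proof}
We may assume that $x$ is simple. By non-degeneracy, $N(t)$ is finite for all
$t$. Let $F_*(t)$ and $F^\TT_*(t)$ be the ordinary and equivariant symplectic
homology of $W$ with action less than $t$ and coefficients in $\FF_p$, for $p$
odd. We check (P1)--(P5) with $B=n$.

Properties (P1) and (P3) are the Gysin sequence and the exact sequences of the
action filtration \cite{BOa}.

A non-zero multiple of the unit vanishes in $SH^{<c}_*(W;\ZZ)$. So for large
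$p$ the unit vanishes in $SH_*^{<c}(W;\FF_p)$. The filtered pair-of-pants
product then shows that $F_*(a)\to F_*(b)$ is zero for $b>a+c$; see \cite{GS}.
This gives (P2) after a small increase of $c$, which preserves the inequality
$\hmu(x)<2T(x)/c$.

Finally, the local groups of an orbit $y$ of multiplicity $k$ are known
\cite{BOa}, \cite{GH}. They vanish if $y$ is bad, since $p$ is odd. If $y$ is
good, then $C_*(y)$ has a basis $\check y,\hat y$ in degrees $\mu(y)$ and
$\mu(y)+1$. The group $C_*^\TT(y)$ is the homology of the complex with basis
$u^{-j}\check y$, $u^{-j}\hat y$ for $j\geq0$, whose only differentials are
\[
u^{-j}\check y\mapsto\pm k\,u^{-(j-1)}\hat y,\qquad j\geq1 .
\]
So $C^\TT_*(y)$ is concentrated in degree $\mu(y)$ if $p\nmid k$, and is one
dimensional in every degree at least $\mu(y)$ if $p\mid k$. Since
$|\mu(y)-\hmu(y)|\leq n-1$ and $x^p$ is good, (P4) and (P5) follow. The
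arguments of sections \ref{sec:gap} and \ref{sec:compare} now apply without
change.
\end{proof}

\end{document}
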